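\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The complete list of linear identities between the rank, the crank and the mex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since Dyson's conjectures of 1944, identities between the numbers of partitions with given rank or crank have been found modulo $5,7,8,9,10,11$ and $12$. The crank--mex theorem later brought a third statistic into the subject. We prove that the known list is complete. Any linear relation between the numbers of partitions of $n$ whose rank, crank or mex has a given value or lies in a given residue class, if it holds for infinitely many $n$, is a combination of known identities. No restriction is placed on the moduli. A linear form which is not such a combination grows at least like $n^{-1/2}\exp(\frac{\pi}{11}\sqrt{2n/3})$, and this bound is sharp.
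\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of art}

Let $p(n)$ be the number of partitions of $n$. We consider three statistics of a partition $\la$.
\begin{itemize}
\item Its \emph{rank} \cite{D44} is its largest part minus its number of parts.
\item Its \emph{crank} \cite{AG88} is its largest part if $1$ is not a part. Otherwise, if $1$ occurs $\omega$ times, it is the number of parts greater than $\omega$, minus $\omega$.
\item Its \emph{mex} is the least positive integer which is not a part.
\end{itemize}
Write $N(m,n)$, $M(m,n)$ and $X(m,n)$ for the numbers of partitions of $n$ with rank, crank and mex equal to $m$. Write $N(r,Q,n)$, $M(r,Q,n)$ and $X(r,Q,n)$ when the statistic is congruent to $r$ modulo $Q$. When $Q$ and $n$ are clear, we abbreviate the first two to $N_r$ and $M_r$. We always assume $n\geq2$, so that $N(m,n)=N(-m,n)$ and $M(m,n)=M(-m,n)$.

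Three groups of identities are known. The most recent one involves the mex. Its first member is due to Andrews--Newman \cite{AN20} and Hopkins--Sellers \cite{HS20}, and its second to Hopkins--Sellers--Stanton \cite{HSS22}.

\begin{theo}\label{theo:mex}
We have
\begin{align}
\sum_{m\geq0}M(m,n)&=X(1,2,n)&&\text{for all }n,\label{eq:cm}\\
X(1,4,n)&=X(3,4,n)&&\text{for odd }n.\label{eq:hss}
\end{align}
\end{theo}

For $j\geq1$, let $x_j(n)$ count the partitions of $n$ in which $j$ is a part and the first missing integer after $j$ differs from $j$ by an odd number. It is also shown in \cite{HSS22} that $x_j(n)=\sum_{m\geq j}M(m,n)$. Konan \cite{K23} proved this and \eqref{eq:cm} bijectively.

The oldest group contains Dyson's explanation of Ramanujan's congruences. It comes from the dissections of Atkin--Swinnerton-Dyer \cite{AS54} and Garvan \cite{G88,G90}. For $Q=5,7,10,11$, set $Q'=5,7,5,11$ respectively, and
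$$
\rho_Q(n)=\begin{cases}
0&\text{if }24n\equiv1\pmod{Q'},\\
2&\text{if }Q\in\{5,7\}\text{ and }1-24n\text{ is a non-zero square modulo }Q,\\
1&\text{otherwise.}
\end{cases}
$$

\begin{theo}[Atkin--Swinnerton-Dyer, Garvan]\label{theo:prime}
Let $n$ run through a residue class modulo $Q'$. The following sequences span a $\Q$-vector space of dimension at most $\rho_Q(n)$:
\begin{enumerate}
\item for $Q=5,7$, all the differences $N_r-N_s$ and $M_r-M_s$, taken together;
\item for $Q=10$, the differences between $M_0-M_5$, $M_4-M_1$ and $M_2-M_3$;
\item for $Q=11$, the differences $M_r-M_s$.
\end{enumerate}
\end{theo}

By the \emph{identities of Theorem \ref{theo:prime}} we mean the linear relations among the sequences attached to one value of $Q$, on one class modulo $Q'$. For example, for $Q=5$ and $n\equiv1\pmod5$, they are generated by $N_1=N_2$, $M_0+M_1=2M_2$ and $N_0-N_2=M_2-M_0$.

The last group is due to Garvan \cite{G90}, Lewis \cite{L91,L92a,L92b}, Santa-Gadea \cite{S92} and Lewis--Santa-Gadea \cite{LS94}. See also \cite{M19} for the modulus $8$.

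\begin{theo}[Garvan, Lewis, Santa-Gadea]\label{theo:comp}
The following identities hold.
$$
\begin{array}{|c|c|l|}
\hline
Q&n&\\ \hline\hline
8&0\bmod4&M_1=M_3=N_2=N_4,\quad N_3=M_2\\
&1\bmod4&M_0+M_1=M_3+M_4=N_1+N_2=N_3+N_4,\quad N_3=M_2\\
&2\bmod4&M_1=M_3=N_0=N_2,\quad N_1=M_2\\
&3\bmod4&M_0+M_1=M_3+M_4=N_0+N_1=N_2+N_3,\quad N_1=M_2\\ \hline
9&0\bmod3&M_1=M_2=M_4=N_3=N_4\\
&1\bmod3&M_0+M_1=M_2+M_3=M_3+M_4=N_1+N_2=N_3+N_4\\
&2\bmod3&M_0=M_3=N_0=N_4,\quad M_1=M_4\\ \hline
12&0\bmod2&N_2=N_5\\
&1\bmod2&N_1=N_4\\ \hline
\end{array}
$$
\end{theo}

These identities were discovered one modulus at a time, and it is natural to ask whether others remain, for larger moduli or on sparser progressions. The analogous question for Ramanujan's congruences modulo primes was settled by Ahlgren and Boylan \cite{AB03}. For identities, the closest earlier results are inequalities. Bringmann \cite{B09} and Bringmann--Kane \cite{BK10} compare two residue classes of the rank for odd moduli, and Zapata Rol\'on \cite{Z15} does so for the crank. Our asymptotic input is of the same kind as theirs. We know of no earlier result that covers arbitrary linear combinations or that mixes the statistics.

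\subsection{Statement of results}

\begin{deff}
A \emph{weight} is a triple $(f,g,w)$ of functions $f,g:\Z\to\Q$ and $w:\Z_{\geq1}\to\Q$. Each of them must agree with a periodic function outside a finite set, and $f$ and $g$ must be even. The \emph{linear form} of the weight is
$$F(n)=\sum_{|\la|=n}\big(f(\mathrm{rank}(\la))+g(\mathrm{crank}(\la))+w(\mathrm{mex}(\la))\big).$$
\end{deff}

By symmetry, asking $f$ and $g$ to be even loses nothing. All the counts introduced above, including $x_j(n)$, are linear forms, and we identify each identity above with a weight.

Note that $4620=4\cdot3\cdot5\cdot7\cdot11$. A weight is \emph{classical} on a residue class modulo $4620$ if it is a rational linear combination of
\begin{itemize}
\item constant weights with $f+g+w=0$, and
\item identities which Theorems \ref{theo:mex}, \ref{theo:prime} and \ref{theo:comp} assert on that class.
\end{itemize}

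\begin{theo}\label{theo:main}
Let $F$ be the linear form of a weight, and fix a residue class modulo $4620$. Exactly one of the following holds.
\begin{enumerate}
\item The weight is classical on the class, so that $F$ vanishes there.
\item There is $c>0$ such that, for all sufficiently large $n$ in the class,
$$|F(n)|\geq c\,n^{-1/2}\exp\Big(\frac{\pi}{11}\sqrt{\frac{2n}{3}}\Big).$$
\end{enumerate}
The weights which are classical on the class of $n$ form a space of dimension
$$29+\mathbf 1_{n\text{ odd}}-\rho_5(n)-\rho_7(n)-\rho_{10}(n)-\rho_{11}(n).$$
\end{theo}

The bound in (2) is attained by differences of crank classes modulo $11$, by Proposition \ref{prop:asy} below. Three consequences are immediate.

\begin{cor}
The set of zeros of a linear form is the union of a finite set and of residue classes modulo $4620$. In particular, an identity valid on an arithmetic progression, however sparse, follows from Theorems \ref{theo:mex}, \ref{theo:prime} and \ref{theo:comp}.
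\end{cor}

\begin{cor}
The crank--mex identity \eqref{eq:cm} is the only link between the mex and the other two statistics. More precisely, a weight whose form vanishes infinitely often is the sum of a multiple of \eqref{eq:cm}, a multiple of \eqref{eq:hss}, and a weight with $w$ constant.
\end{cor}

\begin{cor}
On every infinite set of integers $n$, the sequences $p(n)$, $x_j(n)$, $X(j,n)$ and $\sum_{m\geq j}N(m,n)$, for $j\geq1$, are linearly independent.
\end{cor}

In Section \ref{sec:reduction} we split a linear form into three pieces and deduce Theorem \ref{theo:main} from one proposition about each piece. Section \ref{sec:circle} gives the asymptotic formulas that we need. The three propositions are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The last of these explains why exactly the historical moduli occur.

\section{Reduction of Theorem \ref{theo:main}}\label{sec:reduction}

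Set $e(x)=e^{2\pi ix}$, $E=\prod_{k\geq1}(1-q^k)$, $t_k=k(k+1)/2$ and
$$Y=\frac\pi6\sqrt{24n-1}.$$
Thus $p(n)\asymp n^{-1}e^Y$, and the bound in Theorem \ref{theo:main} is of order $n^{-1/2}e^{Y/11}$. Implied constants may depend on the weight. The letter $C$ in an exponent denotes a constant which may change from line to line.

\subsection{Decomposition of a linear form}

Every weight can be written uniquely with finite sums as
\begin{align*}
f(m)&=\alpha(0)+\sum_{0<x\leq1/2}\alpha(x)\cos2\pi xm+\sum_{j\geq1}f_j\mathbf 1_{|m|\geq j},\\
g(m)&=\beta(0)+\sum_{0<x\leq1/2}\beta(x)\cos2\pi xm+\sum_{j\geq1}g_j\mathbf 1_{|m|\geq j},\\
w(k)&=\xi(0)+\sum_{0<x\leq1/2}\xi(x)\cos2\pi xk+\sum_{0<x<1/2}\chi(x)\frac{\sin2\pi xk}{\sin2\pi x}+w_0(k).
\end{align*}
Here $x$ is rational and $w_0$ has finite support.

Let $K_d=\Q(\cos\frac{2\pi}d)$, and let $\sigma_a$ be the automorphism sending $\cos\frac{2\pi}d$ to $\cos\frac{2\pi a}d$. Since $f$ takes rational values, $\alpha_d:=\alpha(1/d)$ lies in $K_d$, and $\alpha(a/d)=\sigma_a(\alpha_d)$ for $a$ prime to $d$. The same holds for $\beta$ and $\chi$. This Galois symmetry is what makes a classification possible: \emph{if one fraction with denominator $d$ occurs, then $1/d$ occurs}.

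Define
$$G_3(x,n)=\sum_mN(m,n)\cos2\pi xm,\qquad G_1(x,n)=\sum_mM(m,n)\cos2\pi xm.$$
For $q=e(\tau)$, the generating functions of \cite{AS54,G88} read
\begin{equation}\label{eq:lambert}
\sum_nG_\nu(x,n)q^n=\frac{\sin\pi x}{E}\,S_\nu,\qquad S_\nu=\sum_{m\in\Z}\frac{(-1)^me^{\pi i\nu m^2\tau}}{\sin\pi(x+m\tau)}\qquad(\nu=1,3).
\end{equation}
Moreover, the partitions with rank ($\nu=3$) or crank ($\nu=1$) at least $j\geq1$ are generated by $U_{\nu,j}/E$, where
$$U_{\nu,j}=\sum_{k\geq1}(-1)^{k-1}q^{k(\nu k-1)/2+jk}.$$
The partitions with mex $k$ are generated by $(q^{t_{k-1}}-q^{t_k})/E$. Summation by parts then leads to the series
$$V_x=\sum_{k\geq0}\sin\big(\pi x(2k+1)\big)q^{t_k},\qquad \sum_nD(x,n)q^n=\frac1E\sum_{k\geq0}\frac{\cos\big(\pi x(2k+1)\big)}{\cos\pi x}q^{t_k}.$$
We obtain $F=F_0+F_1+F_2$, with
$$F_0(n)=[q^n]\frac{\Psi}{E},\qquad F_1(n)=\sum_x\chi(x)D(x,n),\qquad F_2(n)=\sum_{x>0}\big(\alpha(x)G_3(x,n)+\beta(x)G_1(x,n)\big),$$
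where
\begin{equation}\label{eq:Psi}
\Psi=\alpha(0)+\beta(0)+\xi(0)+\sum_kw_0(k)(q^{t_{k-1}}-q^{t_k})+2\sum_j(f_jU_{3,j}+g_jU_{1,j})+\sum_{x>0}\xi(x)\big(1-2\sin(\pi x)V_x\big).
\end{equation}

\subsection{Three propositions}

\begin{prop}\label{prop:A}
Assume that $g_1=0$. Then either $|F_0(n)|\gg n^{-C}e^Y$ for all large $n$, or the following all vanish: the $f_j$, the $g_j$, the $\xi(x)$ with $x>0$, the function $w_0$, and $\alpha(0)+\beta(0)+\xi(0)$.
\end{prop}

\begin{prop}\label{prop:B}
Let $n$ have a fixed parity. One of the following holds:
\begin{enumerate}
\item $|F_1(n)|\asymp n^{-3/4}e^{\kappa Y}$ for some $\kappa\in[1/\sqrt6,1)$;
\item $\chi=0$;
\item $n$ is odd, $\chi$ is supported at $1/4$, and $F_1(n)=0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:C}
There are finitely many exponents $\kappa\in(1/12,1)$ and periodic functions $\gamma_\kappa$ such that
\begin{equation}\label{eq:F2}
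F_2(n)=\frac{2\sqrt3}{\sqrt{24n-1}}\sum_\kappa\gamma_\kappa(n)e^{\kappa Y}+O(n^Ce^{Y/12}).
\end{equation}
Fix $n_0$. The pairs $(\alpha(x),\beta(x))_{x>0}$ for which $\gamma_\kappa(n_0)=0$ for all $\kappa\geq1/11$ form a space of dimension $26-\sum_Q\rho_Q(n_0)$. This space is spanned by the identities of Theorems \ref{theo:prime} and \ref{theo:comp} on the class of $n_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}, assuming these propositions]
Suppose that (2) fails. Then $F(n)=o(n^{-1/2}e^{Y/11})$ along an infinite subset of the class. After shrinking this subset, we may assume that every $\gamma_\kappa(n)$ is constant on it.

Identity \eqref{eq:cm} has weight $(0,\,1-\frac12\mathbf 1_{|m|\geq1},\,-\mathbf 1_{k\text{ odd}})$. Subtracting a multiple of it, we may assume that $g_1=0$. Both $F_1$ and $F_2$ are $O(e^{\kappa Y})$ for some $\kappa<1$. Hence the second alternative of Proposition \ref{prop:A} holds, and $F_0=0$.

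Along our subset, either $|F_2|\asymp n^{-1/2}e^{\kappa Y}$ with $\kappa\geq1/11$, or $F_2=o(n^{-1/2}e^{Y/11})$. In case (1) of Proposition \ref{prop:B}, the powers of $n$ differ, so $F_2/F_1$ tends to $0$ or to infinity in absolute value. Then $|F|\gg|F_1|$, a contradiction. Therefore $\chi$ is zero, or $n$ is odd and $\chi$ contributes a multiple of \eqref{eq:hss}.

Now $F=F_2$ on the class, so $\gamma_\kappa$ vanishes on our subset for all $\kappa\geq1/11$. By Proposition \ref{prop:C}, subtracting identities of Theorems \ref{theo:prime} and \ref{theo:comp} leaves a constant weight. Its form is $(f+g+w)p(n)$, which forces $f+g+w=0$. Thus the original weight is classical.

For the dimension, we add to the count of Proposition \ref{prop:C} two constant weights, \eqref{eq:cm}, and \eqref{eq:hss} when $n$ is odd.
\end{proof}

\section{Asymptotic formulas}\label{sec:circle}

\subsection{The circle method}

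We recall the standard setting \cite[Chapter 5]{A76}. Fix an integer $K\geq2$, put $\sigma=1/(K\sqrt{24n})$, and cut the circle $|q|=e^{-2\pi\sigma}$ into Farey arcs of order $\lfloor\sigma^{-1/2}\rfloor$. On the arc of $h/k$, write $\tau=h/k+iy$, with $\re y=\sigma$. Then $k^2/2\leq\re(1/y)\leq1/\sigma$, and
\begin{equation}\label{eq:eta}
\frac1E=\omega_{h,k}(ky)^{1/2}\exp\Big(\frac{\pi}{12k^2y}-\frac{\pi y}{12}\Big)\Big(1+O\big(e^{-2\pi\re(1/y)/k^2}\big)\Big).
\end{equation}
Here $\omega_{h,k}=e^{\pi is(h,k)}$, and $s(h,k)$ is the Dedekind sum. We call a quantity \emph{negligible} if it is $O(\sigma^{-C}e^{\pi/(12K^2\sigma)})$.

\begin{lem}\label{lem:circle}
Let $S$ be holomorphic for $|q|<1$, and $O(\sigma^{-C})$ on the circle. Suppose that on each arc with $k<K$, the function $S/E$ is, up to a negligible quantity, a finite sum of terms $c\,y^{-\mu}e^{\theta y}e^{\pi\kappa^2/(12y)}$ with $\kappa>0$ and $\theta$ real. Then, up to $O(n^Ce^{Y/K})$, the coefficient $[q^n]S/E$ is the sum over all these terms of $c\,e(-nh/k)I$, where
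$$I=\frac{4\sqrt3\cosh\kappa Y}{\sqrt{24n-1}}\quad\text{if }\mu=\tfrac12,\ \theta=-\tfrac{\pi}{12},\qquad I\asymp n^{-3/4}e^{\kappa Y}\quad\text{if }\mu=0.$$
\end{lem}

\begin{proof}
By \eqref{eq:eta}, $S/E$ is negligible on the arcs with $k\geq K$. Since $2\pi n\sigma+\pi/(12K^2\sigma)=Y/K+o(1)$, negligible quantities contribute $O(n^Ce^{Y/K})$ to Cauchy's integral.

At the ends of an arc we have $|\im y|\geq\sqrt\sigma/(2k)$. Hence $\re(1/y)\leq4k^2$ on the horizontal half-lines going left from these ends. Adding the half-lines costs the same error, and turns each main term into the Hankel integral
$$I=-i\int y^{-\mu}\exp\Big(\frac{\pi\kappa^2}{12y}+(2\pi n+\theta)y\Big)dy.$$
This is a hyperbolic cosine for $\mu=1/2$, and a Bessel function $I_1$ for $\mu=0$.
\end{proof}

\subsection{The rank and the crank at roots of unity}

For odd denominators, sharper forms of the next result are in \cite{B09,Z15}. We need all denominators, and give a proof which treats both statistics at once. Let $\|x\|$ be the distance from $x$ to $\Z$.

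\begin{prop}\label{prop:asy}
Let $x\in\Q\setminus\Z$ have denominator $d$, and let $\nu\in\{1,3\}$. Up to $O(n^Ce^{Y/12})$, the number $G_\nu(x,n)$ is a sum of terms $2\sqrt3\,(24n-1)^{-1/2}\,\gamma\,e^{\kappa Y}$, of two types.
\begin{enumerate}
\item[(a)] For each multiple $k<12$ of $d$, there is a term with $\kappa=1/k$ and
\begin{equation}\label{eq:gamma}
\gamma=\gamma_{\nu,k}(x,n):=\frac{\sin\pi x}{\sqrt k}\sum_{\substack{h\bmod k\\(h,k)=1}}\omega_{h,k}\,e\Big(-\frac{nh}k\Big)\frac{(-1)^{r+j}e^{\pi i\nu r^2h/k}}{i\sin(\pi r/k)},
\end{equation}
where $r,j$ are any integers such that $x+rh/k=j$.
\item[(b)] For each $k<12$ with $0<u:=\|kx\|<1/6$, and each odd $l\geq1$, there is a term with
$$\kappa=\frac1k\sqrt{1-12lu+12\nu u^2},$$
provided that this number is real and greater than $1/12$. Its coefficient $\gamma$ depends on $n$ only modulo $k$. If $k=l=1$ and $0<x<1/6$, then $\gamma=2\sin\pi x$.
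\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:circle} to \eqref{eq:lambert} with $K=12$. Clearly $S_\nu=O(\sigma^{-2})$. Fix $h/k$ with $k<12$, and put $m=r+kt$ in $S_\nu$. Since $h+k+hk$ is odd,
$$S_\nu=\sum_{r\bmod k}(-1)^re^{\pi i\nu r^2h/k}\sum_{t\in\Z}(-1)^t\varphi_r(r+kt),\qquad\varphi_r(m)=\frac{e^{-\pi\nu m^2y}}{\sin\pi(x+rh/k+imy)}.$$
Let $u=\|kx\|$. Choose $\vartheta\in[11/72,1/6)$, with $\vartheta>u$ if $u<1/6$. We integrate
$$\frac{\pi\varphi_r(m)}{k\sin(\pi(m-r)/k)}$$
around the strip $|\im m|\leq H$, where $H=\vartheta\re(1/y)/k$. The residue at $r+kt$ is $(-1)^t\varphi_r(r+kt)$.

The poles of $\varphi_r$ are the points $iv/y$, with $v=x+rh/k-j$ and $j\in\Z$. As $r$ and $j$ vary, $v$ runs once through $x+\frac1k\Z$. So there is exactly one such pole in the strip if $u<1/6$, with $|v|=u/k$, and there is none otherwise. This pole is not one of the points $r+kt$, because $x\notin\Z$.

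On the two boundary lines, we have the following bounds.
\begin{itemize}
\item The distance to the poles of $\varphi_r$ is $\gg\re(1/y)$. Hence the sine in $\varphi_r$ is $\gg|y|\re(1/y)\gg\sigma$.
\item The other sine is $\gg e^{\pi H/k}$.
\item The integral of $|e^{-\pi\nu m^2y}|$ is $(\nu\sigma)^{-1/2}\exp(\pi\nu H^2/\re(1/y))$.
\end{itemize}
The boundary integrals are therefore $O\big(\sigma^{-3/2}\exp(-\pi(\vartheta-\nu\vartheta^2)\re(1/y)/k^2)\big)$. They are negligible after division by $E$, because
$$\tfrac1{12}-\vartheta+\nu\vartheta^2\leq3\big(\tfrac16-\vartheta\big)^2\leq\tfrac1{12\cdot144}.$$
If $u<1/6$, what remains of $S_\nu$ is the contribution of the pole,
$$\frac{(-1)^{r+j}e^{\pi i\nu r^2h/k}\,e^{\pi\nu v^2/y}}{iky\,\sin\big(\pi(r-iv/y)/k\big)}.$$
For $v=0$, this gives (a) by \eqref{eq:eta} and Lemma \ref{lem:circle}. For $v\neq0$ with sign $\epsilon$, we expand
$$\frac1{\sin(\pi(r-iv/y)/k)}=2i\epsilon\sum_{l\geq1\text{ odd}}e^{-\pi i\epsilon lr/k}\,e^{-\pi lu/(k^2y)}.$$
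The terms not listed in (b) have a negligible sum after division by $E$, and the others give (b). For $k=1$ and $0<x<1/6$, we have $h=r=j=0$ and $v=x$, whence $\gamma=2\sin\pi x$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}\label{sec:A}

Put $q=e^{-s}$. Let $c$ be periodic with mean zero, let $a>0$, and let $\Lambda(u)$ be the meromorphic continuation of $\sum_{k\geq0}c(k)e^{(k+a)u}$. Euler--Maclaurin summation (see \cite{BJM23}) gives, uniformly as $s\to0$ with $|\arg s|\leq\pi/4$,
\begin{equation}\label{eq:EM}
\sum_{k\geq0}c(k)e^{-\nu s(k+a)^2/2}\sim\sum_{N\geq0}[u^{2N}]\Lambda(u)\cdot\frac{(2N)!}{N!}\Big(-\frac{\nu s}2\Big)^N.
\end{equation}
Hence $\Psi$ has an asymptotic expansion in powers of $s$ in this sector. Also $\Psi=O((1-|q|)^{-C})$. If the expansion has a first non-zero term $c_Ns^N$, then Wright's form of the circle method (see \cite{NR17}) gives
$$F_0(n)\sim c_N\big(\pi/\sqrt{6n}\big)^Np(n).$$
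This is the first alternative of the proposition. We may thus assume that the expansion of $\Psi$ is identically zero. We shall compare the rates at which its constituents diverge.

Set $u_N(\varrho)=(2N)!\,\varrho^N/N!$. Say that a formal series has \emph{type} $\varrho$ if its $N$-th coefficient is $c\,u_N(\varrho)+O(u_N(\varrho'))$, for some $c\neq0$ and $\varrho'<\varrho$.

With $a=(2j-1)/(2\nu)$, we have
$$U_{\nu,j}=e^{(2j-1)^2s/(8\nu)}\sum_{k\geq1}(-1)^{k-1}e^{-\nu s(k+a)^2/2}.$$
The even part of the corresponding $\Lambda$ is $\cosh((a+\frac12)u)/(2\cosh\frac u2)$. Its poles nearest to $0$ are $\pm\pi i$, and they are really present because $a\notin\Z$. By \eqref{eq:EM}, the expansion of $U_{\nu,j}$ is $e^{(2j-1)^2s/(8\nu)}$ times a series of type $\nu/(2\pi^2)$.

For $e^{-s/8}V_x$, we take $\nu=1$ and $a=1/2$, and find
$$\Lambda(u)=\frac{\sin(\pi x)\cosh(u/2)}{\cosh u-\cos2\pi x}.$$
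The nearest poles are $\pm2\pi ix$, and they are simple. So the expansion of $V_x$ is $e^{s/8}$ times a series of type $1/(8\pi^2x^2)$.

Suppose that some $U_{\nu,j}$ or $V_x$ occurs in \eqref{eq:Psi}, and let $\varrho$ be the largest type occurring. As $x^2\neq1/12$, the terms of type $\varrho$ are of one of three kinds:
\begin{itemize}
\item some of the $U_{3,j}$;
\item a single $V_x$ with $x<1/2$;
\item some of $V_{1/2}$ and the $U_{1,j}$, where $j\geq2$ because $g_1=0$.
\end{itemize}
In each case their exponential prefactors are pairwise distinct. Now $u_{N-1}(\varrho)/u_N(\varrho)=O(1/N)$, so multiplication by an exponential preserves a bound $O(u_N(\varrho'))$ on coefficients. The expansion of $\Psi$ is therefore
$$A(s)\sum_Nu_N(\varrho)s^N+\sum_NO(u_N(\varrho'))s^N,\qquad\varrho'<\varrho,$$
where $A(s)=\sum_iA_is^i$ is a non-zero linear combination of exponentials. Let $A_r$ be its first non-zero coefficient. By the same ratio estimate, the $N$-th coefficient of the expansion is asymptotic to $A_ru_{N-r}(\varrho)$. This is not zero, a contradiction.

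Hence all $f_j$, all $g_j$ and all $\xi(x)$ with $x>0$ vanish. Then $\Psi$ is a polynomial in $q$ with zero expansion, so $\Psi=0$. Taking $q=1$ gives $\alpha(0)+\beta(0)+\xi(0)=0$, and then $w_0=0$. \qed

\section{Proof of Proposition \ref{prop:B}}\label{sec:B}

Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{k\geq0}\cos\big(\pi x(2k+1)\big)e^{-2\pi yt_k}=\frac{e^{\pi y/4}}{2\sqrt y}\sum_{l\in\Z}(-1)^le^{-\pi(x+l)^2/y}.
\end{equation}
So for $0<x<1/2$, on the arc of $0/1$, the generating function of $D(x,n)$ is
$$\frac{e^{\pi y/6}}{2\cos\pi x}\exp\Big(\frac{\pi(1-12x^2)}{12y}\Big),$$
up to a negligible quantity.

Assume that $\chi\neq0$, and let $d$ be the largest denominator in its support. By Galois symmetry, the smallest point of the support is $1/d$. If $d\geq5$, then $\kappa=\sqrt{1-12/d^2}$ exceeds $1/2$. Lemma \ref{lem:circle} with $K=2$ then gives $|F_1(n)|\asymp n^{-3/4}e^{\kappa Y}$.

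It remains to treat $F_1=\chi(\frac13)D(\frac13,n)+\chi(\frac14)D(\frac14,n)$. By Jacobi's triple product, $D(\frac14,n)$ is generated by $\prod_{k\geq1}(1+q^{2k})$. It vanishes for odd $n$. For even $n$, it counts the partitions of $n/2$ into distinct parts, and is $\asymp n^{-3/4}e^{Y/2}$.

For $x=1/3$, we use Lemma \ref{lem:circle} with $K=3$. The arc of $0/1$ is negligible, since $1-12x^2<0$. On the arc of $1/2$, each $q^{t_k}$ acquires the sign $(-1)^{t_k}=\sqrt2\cos(\pi(2k+1)/4)$. We are thus led to \eqref{eq:poisson} at $x=1/12$ and $x=7/12$. Only the term $x=1/12$, $l=0$ is not negligible, and it has $\kappa^2=\frac14-\frac1{12}=\frac16$. Hence $|D(\frac13,n)|\asymp n^{-3/4}e^{Y/\sqrt6}$, and the proposition follows. \qed

\section{Proof of Proposition \ref{prop:C}}\label{sec:C}

Formula \eqref{eq:F2} follows from Proposition \ref{prop:asy}. Let $\mathcal V$ be the space of pairs $(\alpha(x),\beta(x))_{x>0}$ such that $\gamma_\kappa(n_0)=0$ for all $\kappa\geq1/11$. We show first that only finitely many denominators occur in $\mathcal V$. We then bound its dimension, and check that the known identities reach the bound. From now on we write $n$ for $n_0$.

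\subsection{The possible denominators}

Call $\alpha_d$ \emph{admissible} if $2\leq d\leq9$ or $d=12$. Call $\beta_d$ \emph{admissible} if $2\leq d\leq11$. Define the \emph{level} of $\alpha_{12},\alpha_9,\alpha_8$ to be $2,3,4$ respectively, and the level of any other admissible $\alpha_d$ or $\beta_d$ to be $d$.

\begin{lem}\label{lem:level}
Every exponent which an admissible coefficient contributes to \eqref{eq:F2} has the form $1/k$, where $k$ is a multiple of its level.
\end{lem}

\begin{proof}
This is clear for terms of type (a). For type (b), the condition $0<u<1/6$ forces $d\geq7$ and $u=1/d$. As $u\geq1/12$, only $l=1$ can occur. For the rank, $\kappa=(1-6/d)/k$, and $1-6/d$ equals $\frac17,\frac14,\frac13,\frac12$ for $d=7,8,9,12$. For the crank, $\kappa^2=(d^2-12d+12)/(dk)^2$. This is negative for $7\leq d\leq10$, and equals $1/(11k)^2$ for $d=11$.
\end{proof}

\begin{lem}\label{lem:adm}
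In an element of $\mathcal V$, all non-admissible coefficients are zero.
\end{lem}

\begin{proof}
The expression $1-12lu+12\nu u^2$ decreases with $l$ and with $u\in(0,1/6)$, and $u\geq1/d$. So the largest exponent attached to a non-admissible $\alpha_d$ or $\beta_d$ is, respectively,
$$a_d=1-\frac6d\quad(d=10,11\text{ or }d\geq13),\qquad b_d=\frac{\sqrt{d^2-12d+12}}d\quad(d\geq12).$$
These numbers exceed both $1/d$ and $1/11$. Each comes from the single term $k=l=1$, $x=1/d$, whose coefficient $2\sin(\pi/d)$ is not zero.

None of them is the reciprocal of an integer. Indeed $a_{10}=2/5$, $a_{11}=5/11$, $b_{12}^2=1/12$, $b_{13}=5/13$ and $b_{14}^2=10/49$, and all the others lie in $(1/2,1)$.

They are also pairwise distinct. Both sequences are increasing, and $a_d=b_{d'}$ is equivalent to
$$d+3+\frac9{d-3}=d'+1+\frac1{d'-1}.$$
For $d=10,11$, comparing fractional parts gives $d'-1=7/2$ or $d'=9$, both excluded. For $d\geq13$, it gives $d'=d+2$ and $d-3=9(d'-1)$, which are incompatible.

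Suppose that some non-admissible coefficient is non-zero, and take the one whose exponent $\kappa=a_d$ or $b_d$ is largest. By the above and Lemma \ref{lem:level}, no other term has this exponent. Hence $\gamma_\kappa(n)$ equals $2\alpha_d\sin(\pi/d)$ or $2\beta_d\sin(\pi/d)$. This is non-zero, a contradiction.
\end{proof}

\subsection{The dimension of $\mathcal V$}

By Lemma \ref{lem:level}, the equation $\gamma_{1/k}(n)=0$ involves only coefficients whose level divides $k$. Let $L_k$ be the part of $\gamma_{1/k}(n)$ involving the coefficients of level exactly $k$. It is a $\Q$-linear map from a product of fields $K_d$ to $\mathbb C$. The system of equations is triangular, so
\begin{equation}\label{eq:tri}
\dim\mathcal V\leq\sum_{k=2}^{11}\dim\ker L_k.
\end{equation}

\begin{lem}\label{lem:rank}
The rank of $L_k$ over $\Q$ is at least the number in the last row of the following table.
$$
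\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
k&2&3&4&5&6&7&8&9&10&11\\ \hline
\text{unknowns}&\alpha_2,\beta_2,\alpha_{12}&\alpha_3,\beta_3,\alpha_9&\alpha_4,\beta_4,\alpha_8&\alpha_5,\beta_5&\alpha_6,\beta_6&\alpha_7,\beta_7&\beta_8&\beta_9&\beta_{10}&\beta_{11}\\ \hline
\text{dimension}&4&5&4&4&2&6&2&3&2&5\\ \hline
\text{rank}\geq&2&3&2&\rho_5&2&\rho_7&1&1&\rho_{10}&\rho_{11}\\ \hline
\end{array}
$$
\end{lem}

We first finish the proof of Proposition \ref{prop:C}. By \eqref{eq:tri} and Lemma \ref{lem:rank},
$$\dim\mathcal V\leq37-11-\sum_Q\rho_Q=26-\sum_Q\rho_Q.$$
On the other hand, every identity valid on the class of $n$ gives an element of $\mathcal V$. We count the independent ones.
\begin{itemize}
\item Theorem \ref{theo:prime} gives at least $4-\rho_5$, $6-\rho_7$, $2-\rho_{10}$ and $5-\rho_{11}$ independent elements. They are supported on the denominators $5$, $7$, $10$ and $11$ respectively.
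\item Theorem \ref{theo:comp} gives four identities modulo $8$, supported on the denominators $2,4,8$. It gives four modulo $9$, supported on $3,9$. Each set of four is visibly independent. It remains so modulo constant weights, because every line of the table omits some $N_r$ with $0\leq r\leq4$, which forces a constant $f$, and then $g$, to be zero.
\item The identity modulo $12$ has $\alpha_{12}\neq0$, so it is independent of all the others.
\end{itemize}
The total is $17-\sum_Q\rho_Q+9=26-\sum_Q\rho_Q$. Hence these identities span $\mathcal V$, and Proposition \ref{prop:C} is proved.

\begin{ex}
For even $n$, the identity $N(2,12,n)=N(5,12,n)$ has $\alpha_2=1/6$ and $\alpha_{12}=(1+\sqrt3)/12$. Formula \eqref{eq:gamma} gives $\gamma_{3,2}(\frac12,n)=-1/\sqrt2$. So the equation $\gamma_{1/2}(n)=0$ reads $(1+\sqrt3)\sin\frac\pi{12}=1/\sqrt2$, which is indeed true.
\end{ex}

\subsection{Proof of Lemma \ref{lem:rank}}

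For $k=2,3,4$, let $d=12,9,8$ respectively. The restriction of $L_k$ to $\alpha_d$ is multiplication by $2\sin(\pi/d)$. It is injective on $K_d$, which has degree $2,3,2$.

For $k\geq5$, the automorphisms $\sigma_a$ are linearly independent over $\mathbb C$. Hence $L_k\neq0$ as soon as one $\beta(a/k)$ has a non-zero coefficient in $L_k$.

\subsubsection*{The levels $6,8,9,10$}
Only terms of type (a) occur. In \eqref{eq:gamma}, the summands of $h$ and $k-h$ are complex conjugates. We use the values
\begin{gather*}
s(1,6)=\tfrac5{18},\qquad s(1,8)=\tfrac7{16},\qquad s(3,8)=\tfrac1{16},\\
s(1,9)=\tfrac{14}{27},\qquad s(2,9)=-s(4,9)=\tfrac4{27},\qquad s(1,10)=\tfrac35,\qquad s(3,10)=0.
\end{gather*}
They give $\gamma_{\nu,k}(\frac1k,n)=\frac{2\sin(\pi/k)}{\sqrt k}\,\Sigma_{\nu,k}$, where
\begin{align*}
\Sigma_{1,6}&=2\cos\big(\tfrac\pi{18}+\tfrac{n\pi}3\big),\qquad\Sigma_{3,6}=2\cos\big(\tfrac{5\pi}{18}-\tfrac{n\pi}3\big),\\
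\Sigma_{1,8}&=\cos\big(\tfrac\pi{16}-\tfrac{n\pi}4\big)\big(\csc\tfrac\pi8+(-1)^n\csc\tfrac{3\pi}8\big),\\
\Sigma_{1,9}&=\re\Big[e^{7\pi i/54}e^{-2\pi in/9}\big(\csc\tfrac\pi9+e^{\pi i(2n-1)/3}\csc\tfrac{4\pi}9+e^{-2\pi in/3}\csc\tfrac{2\pi}9\big)\Big],\\
\Sigma_{1,10}&=\cos\tfrac{(1-n)\pi}5\csc\tfrac\pi{10}+\cos\tfrac{(1-3n)\pi}5\csc\tfrac{3\pi}{10}.
\end{align*}

For $k=6$, we have $\alpha_6\Sigma_{3,6}+\beta_6\Sigma_{1,6}=2\re(e^{-\pi i/18}z)$, with $z=e^{-\pi in/3}(\alpha_6e^{\pi i/3}+\beta_6)\in\Q(e^{\pi i/3})$. If this vanished with $z\neq0$, then $e^{-\pi i/9}=-\bar z/z$ would lie in $\Q(e^{\pi i/3})$, which is false. So $L_6$ is injective.

The sum $\Sigma_{1,8}$ is visibly non-zero.

For $k=9$, we have $\Sigma_{1,9}=\re(ie^{7\pi i/54}z)$ with $z\in\Q(e(1/9))$. Here $z\neq0$, because $\csc\frac\pi9>\csc\frac{2\pi}9+\csc\frac{4\pi}9$. If the sum vanished, then $e^{7\pi i/27}=\bar z/z$ would be a root of unity of order $54$ in $\Q(e(1/9))$, which is impossible.

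Finally, $\Sigma_{1,10}$ changes sign when $n$ increases by $5$. It equals $\frac{5+\sqrt5}2$ for $n=0,1$ and $\frac{5-\sqrt5}2$ for $n=2,3$. So it is non-zero whenever $\rho_{10}(n)=1$.

\subsubsection*{The levels $p=5,7,11$}
Let $\zeta=e(1/p)$ and $\delta=(p^2-1)/24$, and let a bar denote inversion modulo $p$. The classical formula for $\omega_{h,k}$ \cite[Chapter 5]{A76} reduces to
$$\omega_{h,p}=\varepsilon_p\Big(\frac hp\Big)\zeta^{-\delta(h+\bar h)},$$
where $\varepsilon_p$ is a root of unity independent of $h$. In \eqref{eq:gamma}, take $x=2b/p$, $t=\bar h$ and $r=-2bt$, so that $j$ is even. We get $\gamma_{\nu,p}(2b/p,n)=i\varepsilon_p\,p^{-1/2}\,W_\nu(b,n)$, with
\begin{equation}\label{eq:W}
W_\nu(b,n)=\sum_{t=1}^{p-1}\Big(\frac tp\Big)\zeta^{-(n+\delta)\bar t+(2\nu b^2-\delta)t}\,\frac{\zeta^b-\zeta^{-b}}{\zeta^{bt}-\zeta^{-bt}}.
\end{equation}
We shall use only $b=1,2$. A term of type (b) contributes to $L_p$ only when $p\in\{7,11\}$ and $x\equiv\pm1/p$. So for $b=1,2$, the number above is the full coefficient in $L_p$ of $\alpha(\|2b/p\|)$ if $\nu=3$, and of $\beta(\|2b/p\|)$ if $\nu=1$.

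We claim that $W_1(b,n)\neq0$ if $24n\not\equiv1\pmod p$, that is, if $p\nmid n+\delta$. Put $\varpi=\zeta-1$ and $m=(p-3)/2$, and work in $\Z[\zeta]/(\varpi^{m+1})=\mathbb F_p[\varpi]/(\varpi^{m+1})$. We use $\zeta^a=\sum_i\binom ai\varpi^i$ and $(\frac tp)\equiv t^{m+1}$. The summand of \eqref{eq:W} becomes
$$t^m\sum_{i\leq m}P_i(t)\varpi^i,$$
where $P_i$ is a Laurent polynomial over $\mathbb F_p$ with exponents in $[-i,i]$. Its coefficient of $t^{-i}$ is $(-n-\delta)^i/i!$. All exponents of $t$ in the summand lie in $[0,p-3]$, so only the constant term survives summation over $t$. Hence
$$W_1(b,n)\equiv-\frac{(-n-\delta)^m}{m!}\,\varpi^m\pmod{\varpi^{m+1}}.$$
This proves the claim, and gives rank at least $1$ whenever $\rho_p(n)\geq1$.

It remains to show that $L_p$ has rank at least $2$ when $p\in\{5,7\}$ and $\rho_p(n)=2$. Suppose that its rank is $1$. Then $L_p$ is a complex multiple of $\mathrm{Tr}(A\alpha_p+B\beta_p)$, for some $A,B\in K_p$ with $B\neq0$. By the independence of the $\sigma_a$, the ratios
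$$z(b,n)=W_3(b,n)/W_1(b,n),\qquad b=1,2,$$
are both Galois conjugates of $A/B$.

Apply $\zeta\mapsto\zeta^c$ to \eqref{eq:W}, and replace $t$ by $\bar ct$. This sends $z(b,n)$ to $z(b,n')$, where $n'+\delta\equiv c^2(n+\delta)\pmod p$. Since $n+\delta\equiv\delta(1-24n)$ and $1-24n$ is a non-zero square, we can choose $c$ so that $n'=0$. Thus $z(1,0)$ and $z(2,0)$ are conjugate. But \eqref{eq:W} gives the following values.
$$
\begin{array}{|c|c|c|c|}
\hline
p&z(1,0)&z(2,0)&\text{conjugates of }z(2,0)\\ \hline\hline
5&1-\sqrt5&(7-3\sqrt5)/2&(7\pm3\sqrt5)/2\\
7&0.515\ldots&2\cos\frac{2\pi}7-1&0.246\ldots,\ -1.445\ldots,\ -2.801\ldots\\ \hline
\end{array}
$$
In neither case are they conjugate. This contradiction completes the proof of Lemma \ref{lem:rank}, and with it the proof of Theorem \ref{theo:main}. \qed

\section{Conclusion}

The proof accounts for the moduli found since 1944. The rank at $e(1/d)$ has a term of growth exponent $1-6/d$, and an identity requires this term to be cancelled. For $d>6$, that is possible only when $1-6/d$ is the reciprocal of an integer, which means $d=7,8,9$ or $12$. For the crank, the corresponding exponent $\sqrt{d^2-12d+12}/d$ first becomes real at $d=11$, where it equals $1/11$, and it can never be cancelled afterwards. For the mex, the only cancellations are the two in Theorem \ref{theo:mex}.

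\begin{rem}
The finite exceptional set in Theorem \ref{theo:main} depends on the weight and cannot be dropped. For instance, the crank is equidistributed modulo $11$ on the $22$ partitions of $8$. The theorem also concerns a single $n$ and bounded weights. It makes no claim about recurrences relating different values of $n$, or about relations between moments.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB03} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. 153 (2003), 487--502.

\bibitem{A76} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{AG88} G. E. Andrews and F. G. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. 18 (1988), 167--171.

\bibitem{AN20} G. E. Andrews and D. Newman, \emph{The minimal excludant in integer partitions}, J. Integer Seq. 23 (2020), Article 20.2.3.

\bibitem{AS54} A. O. L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) 4 (1954), 84--106.

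\bibitem{B09} K. Bringmann, \emph{Asymptotics for rank partition functions}, Trans. Amer. Math. Soc. 361 (2009), 3483--3500.

\bibitem{BJM23} K. Bringmann, C. Jennings-Shaffer and K. Mahlburg, \emph{On a Tauberian theorem of Ingham and Euler--Maclaurin summation}, Ramanujan J. 61 (2023), 55--86.

\bibitem{BK10} K. Bringmann and B. Kane, \emph{Inequalities for differences of Dyson's rank for all odd moduli}, Math. Res. Lett. 17 (2010), 927--942.

\bibitem{D44} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka 8 (1944), 10--15.

\bibitem{G88} F. G. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition congruences mod $5$, $7$ and $11$}, Trans. Amer. Math. Soc. 305 (1988), 47--77.

\bibitem{G90} F. G. Garvan, \emph{The crank of partitions mod $8$, $9$ and $10$}, Trans. Amer. Math. Soc. 322 (1990), 79--94.

\bibitem{HS20} B. Hopkins and J. A. Sellers, \emph{Turning the partition crank}, Amer. Math. Monthly 127 (2020), 654--657.

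\bibitem{HSS22} B. Hopkins, J. A. Sellers and D. Stanton, \emph{Dyson's crank and the mex of integer partitions}, J. Combin. Theory Ser. A 185 (2022), 105523.

\bibitem{K23} I. Konan, \emph{A bijective proof of a generalization of the non-negative crank--odd mex identity}, Electron. J. Combin. 30 (2023), no. 1, P1.41.

\bibitem{L91} R. Lewis, \emph{On the ranks of partitions modulo $9$}, Bull. London Math. Soc. 23 (1991), 417--421.

\bibitem{L92a} R. Lewis, \emph{On some relations between the rank and the crank}, J. Combin. Theory Ser. A 59 (1992), 104--110.

\bibitem{L92b} R. Lewis, \emph{Relations between the rank and the crank modulo $9$}, J. London Math. Soc. (2) 45 (1992), 222--231.

\bibitem{LS94} R. Lewis and N. Santa-Gadea, \emph{On the rank and the crank modulo $4$ and $8$}, Trans. Amer. Math. Soc. 341 (1994), 449--465.

\bibitem{M19} E. T. Mortenson, \emph{On ranks and cranks of partitions modulo $4$ and $8$}, J. Combin. Theory Ser. A 161 (2019), 51--80.

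\bibitem{NR17} H. T. Ngo and R. C. Rhoades, \emph{Integer partitions, probabilities and quantum modular forms}, Res. Math. Sci. 4 (2017), Paper 17.

\bibitem{S92} N. Santa-Gadea, \emph{On some relations for the rank moduli $9$ and $12$}, J. Number Theory 40 (1992), 130--145.

\bibitem{Z15} J. M. Zapata Rol\'on, \emph{Asymptotics of crank generating functions and Ramanujan congruences}, Ramanujan J. 38 (2015), 147--178.

\end{thebibliography}

\end{document}
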